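\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\renewcommand{\b}{\mathbf}
\newcommand{\hb}[1]{\hat{\mathbf{#1}}}
\newcommand{\op}{\mathrm{op}}
\newenvironment{pf}[1]{\medskip\textbf{Proof of #1.} }{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}
\title{\sc Sharp Budget Cutoffs for Joint Intervention in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner pays to change both incentives and link weights in a linear-quadratic network game. Kor, Liu, Zenou and Zhou proved that, beyond some unspecified budget, she builds the complete network under strategic complements and a balanced complete bipartite network under strategic substitutes. We determine how large this budget must be. First, we give closed-form cutoffs that are valid for every population size, initial network and vector of standalone marginal utilities. Second, we show that they are asymptotically optimal in the worst case, including their leading constants. Under complements with equal standalone utilities, our cutoff is exact in every instance. Third, under substitutes the optimal network is already complete bipartite at budgets smaller by a factor of the order of the population size, and we bound its imbalance throughout the range in between. Computing the exact cutoff of a given instance under substitutes is NP-hard.
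\medskip

\noindent\textbf{Classification JEL:} C72, D62, D85.
\end{abstract}

\section{Introduction}

A transport authority can subsidize the users of a system, and it can also rebuild the connections through which they affect each other. Both draw on one budget. Rebuilding raises the return on every unit of subsidy, so a rich authority should build the network with the highest multiplier. A poorer one should keep more of the network it has. To advise either, one needs to know where the boundary lies.

\citet{klzz}, henceforth KLZZ, model this choice as a joint intervention in a network game. Their Theorem 2 states that above some cutoff the optimal network is complete under strategic complements, and balanced complete bipartite under strategic substitutes. The proof lets the budget tend to infinity and gives no bound on the cutoff. The difficulty is that the problem is not convex. In their simulations under substitutes, the optimum jumps through several unbalanced bipartite networks before it becomes balanced.

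This paper gives a sharp quantitative form of their theorem, under the same assumptions. Theorem \ref{th-comp} gives an explicit cutoff under complements. When the standalone marginal utilities are equal, the complete network is optimal if and only if the budget reaches it. Theorem \ref{th-sub} gives a sequence of cutoffs under substitutes. Above the one indexed by $m$, every optimal network is complete bipartite, with sides that differ in size by at most $m$.

Theorem \ref{th-sharp} supplies matching lower bounds, and Corollary \ref{cor-asym} deduces the asymptotic value of the best possible cutoff. With $n$ players, bounded standalone utilities and a fixed intensity of spillovers, that value has order $n^2$ under complements and $n^3$ under substitutes. A budget of order $n^2$ already makes the network complete bipartite, so the extra factor $n$ is the price of balancing its sides.

For zero standalone utilities we go further. Proposition \ref{pr-stairs} describes the jumps under substitutes exactly, and Proposition \ref{pr-np} shows that computing the exact cutoff of an instance is NP-hard. Proposition \ref{pr-low} treats budgets below the cutoff under complements. An interior solution of the first-order conditions is the unique optimum, but uniqueness can fail once the cap on links binds.

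\subsection{Related Literature}

\subsubsection*{Fixed networks}
The game is that of \citet{bcz}. \citet{ggg} solve the targeting problem on a given network, and use its spectral gap to bound the budget at which the intervention is close to one principal component. Our cutoffs concern the exact optimality of the network itself. Lemma \ref{lem-dual} is the dual form of their solution and a case of trust-region duality \citep{sw}.

\subsubsection*{Network design}
The closest work is KLZZ, from whom we take the model, its two-stage formulation and the connection with maximum cuts. \citet{bbd} study efficient networks under complements. \citet{szz} relate interventions on links to interventions on characteristics, and \citet{ds} compare the two kinds of subsidy when agents form their own links.

The extremal property of the balanced bipartite graph is due to \citet{con}, and we split players by the signs of an eigenvector as in \citet{bkd}. Spectral stability theorems, such as that of \citet{nik}, show that nearly extremal graphs are close to extremal ones. For our purpose the distance must be linear in the eigenvalue deficit, with the right constant. Proposition \ref{pr-low}(a) parallels a result of \citet{gp} on positive local solutions of the nearest stable matrix problem.

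Section \ref{sec-model} sets out the model and Section \ref{sec-an} presents the cutoffs. Section \ref{sec-wel} turns to payoffs, Section \ref{sec-ext} considers smaller budgets, and Section \ref{sec-con} concludes. Proofs are in the Appendix.

\section{Model}\label{sec-model}

\subsection{Setup}
There are $n\ge2$ players. Let $\mathcal G_n$ be the set of symmetric $n\times n$ matrices with zero diagonal and entries in $[0,\bar w]$. Given $\b g\in\mathcal G_n$ and $\b a\in\mathbb R^n$, player $i$ picks $x_i\in\mathbb R$ and earns $a_ix_i-\frac12x_i^2+\phi\sum_jg_{ij}x_ix_j$. Actions are complements if $\phi>0$ and substitutes if $\phi<0$. Put $W=|\phi|\bar w>0$. The largest eigenvalue that $\phi\b g$ can have is
\[
\Lambda=(n-1)W\quad\text{if }\phi>0,\qquad \Lambda=W\sqrt{\lfloor n/2\rfloor\lceil n/2\rceil}\quad\text{if }\phi<0 .
\]
We maintain the regularity assumption of KLZZ throughout. It implies $nW<3$.

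\begin{assumption} $\Lambda<1$. \end{assumption}

The equilibrium is $\b x=[\b I-\phi\b g]^{-1}\b a$, and player $i$ then earns $x_i^2/2$. Starting from $(\hb a,\hb g)$, with budget $C>0$ and cost parameter $\kappa\in(0,\infty)$, the planner solves
\begin{equation}\label{eq-prob}
V^*=\max_{\b a\in\mathbb R^n,\ \b g\in\mathcal G_n}\ \b a^\top[\b I-\phi\b g]^{-2}\b a\qquad\text{s.t.}\qquad \kappa\|\b g-\hb g\|^2+\|\b a-\hb a\|^2\le C .
\end{equation}
A network is \emph{optimal} if it is part of a solution.

\subsection{Notations}
The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\|\cdot\|_{\op}$ is the operator norm. Eigenvalues are ordered $\lambda_1\ge\dots\ge\lambda_n$. We write $K_n$ and $K_{p,q}$ for the adjacency matrices of complete and complete bipartite graphs, with any labelling of the players. Let
\[
c(\b g)=\kappa\|\b g-\hb g\|^2,\qquad \delta(\b g)=1-\lambda_1(\phi\b g),\qquad \hat g_{\min}=\min_{i\ne j}\hat g_{ij}.
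\]
The size, common component and dispersion of the standalone utilities are
\[
A=\|\hb a\|,\qquad \alpha_0=|\b 1^\top\hb a|/\sqrt n,\qquad \sigma=\sqrt{A^2-\alpha_0^2}.
\]
All constants implied by $O(\cdot)$ are absolute.

\section{Analysis}\label{sec-an}

\subsection{A global approach}
Let $U(\b g,R)$ be the maximum of $\b a^\top[\b I-\phi\b g]^{-2}\b a$ over $\|\b a-\hb a\|\le R$. An affordable network leaves the \emph{radius} $R=\sqrt{C-c(\b g)}$ for incentives, and the planner chooses $\b g$ to maximize $U(\b g,R)$. We rule out a network by finding another with a higher value. Two lemmas prepare this comparison. Write
\[
f_\nu(x)=\frac1{(1-x)^2-\nu}.
\]

\begin{lemma}\label{lem-dual}
Let $\beta_1,\dots,\beta_n$ be the coordinates of $\hb a$ in an orthonormal eigenbasis of $\phi\b g$, ordered as the eigenvalues. Then
\[
U(\b g,R)=\inf_{0<\nu<\delta(\b g)^2}\Big\{\frac{R^2}{\nu}+\sum_i\beta_i^2f_\nu(\lambda_i(\phi\b g))\Big\}.
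\]
\end{lemma}

\begin{lemma}\label{lem-stab}
Let $(\b K,\Gamma,\zeta)$ be either $(WK_n,\,nW,\,1/n)$ or $(WK_{p,q},\,W\sqrt{pq},\,1/(2q))$ with $1\le p\le q$. Let $\b u$ be the positive unit eigenvector of $\b K$. Let $\b H$ be symmetric, with zero diagonal and entries in $[0,W]$. Suppose that $\lambda_1(\b K-\b H)=\lambda_1(\b K)-\Delta$ has a unit eigenvector $\b z\ge0$, at angle $\theta$ from $\b u$. Then

(a) $\displaystyle\sum_{i,j}H_{ij}(2W-H_{ij})\le \frac{2W^2}{\zeta^2\Gamma}\,\Delta$;

(b) $(\Gamma-\Delta)\sin\theta\le\|\b H\b z\|\le\b 1^\top\b H\b z\le\Delta/\sqrt\zeta$.
\end{lemma}

Part (a) limits what the planner saves on links by accepting an eigenvalue deficit $\Delta$. Part (b) limits what she gains by tilting the principal eigenvector towards $\hb a$. Both bounds are linear in $\Delta$, as is her loss from the lower multiplier.

\subsection{The case of strategic complements}

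\begin{theorem}\label{th-comp}
Suppose $\phi>0$. Define
\[
\delta=1-(n-1)W,\qquad \tau=\frac{\kappa n(\bar w-\hat g_{\min})}{\phi},\qquad L=(\sqrt n+8)\frac{\sigma}{nW}.
\]
Let $\bar R$ be the larger root of $R(R+\alpha_0)=\delta(LR+\tau)$, and let $\overline C=c(\bar wK_n)+\bar R^2$.

(a) If $C>\overline C$, then $\bar wK_n$ is the only optimal network.

(b) If all $\hat a_i$ are equal, then $\bar wK_n$ is optimal if and only if $C\ge\overline C$.
\end{theorem}

Being able to afford the complete network is thus not enough. The planner must also have a reserve for incentives. In part (b) the reserve depends on the initial network only through its weakest link.

\begin{example}
In Example 2 of KLZZ, $n=5$, $\phi=0.15$, $\bar w=1$, $\hb a=\b0$, $\hat g_{\min}=0.05$ and $\|K_5-\hb g\|^2=11.9158$. The exact cutoff is $\overline C\approx24.58\,\kappa$.\footnote{The networks reported there are consistent with charging each link once, which is $\kappa=1/4$ in the normalization of \eqref{eq-prob}. Then $\overline C\approx6.15$, in agreement with their incomplete network at $C=4$ and complete network at $C=8$.}
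\end{example}

\subsection{The case of strategic substitutes}
Call an integer $m$ \emph{admissible} if $0\le m\le n/3$ and $m\equiv n\pmod 2$.

\begin{theorem}\label{th-sub}
Suppose $\phi<0$ and $m$ is admissible. Define $\delta_m=1-\frac W2\sqrt{n^2-m^2}$ and
\[
\tau_m=\frac{\kappa n\bar w}{|\phi|}\max\Big\{\frac n{m+1},\,8\Big\},\qquad
L_m=\Big(\frac{\sqrt5\,n}{m+1}+10\sqrt n+30\Big)\frac A{nW}.
\]
Let $\bar R_m$ be the positive root of $R^2=\delta_m(L_mR+\tau_m)$, and let $\overline C_m=\kappa\bar w^2n(n-1)+\bar R_m^2$. If $C>\overline C_m$, then every optimal network has the form $\bar wK_{p,q}$ with $|p-q|\le m$.
\end{theorem}

The smallest admissible $m$ gives a cutoff for Theorem 2(b) of KLZZ. The largest shows that every optimal network is complete bipartite above a budget $O(\kappa n\bar w/|\phi|+A^2/(nW^2))$.

When $\hb a=\b0$, the solution on this whole range can be written down. Let $r=\lfloor n/2\rfloor$. For $1\le p\le r$, let $c_p$ be the least cost of a copy of $\bar wK_{p,n-p}$, and let $d_p=1-W\sqrt{p(n-p)}$.

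\begin{proposition}\label{pr-stairs}
Suppose $\phi<0$, $\hb a=\b0$, $n\ge4$ and $C>\kappa\bar w^2n(n-1)+8\kappa n\bar w/|\phi|$.

(a) The optimal networks are the cheapest copies of $\bar wK_{p,n-p}$, for those $p$ that maximize $(C-c_p)/d_p^2$. These $p$ are nondecreasing in $C$.

(b) All optimal networks are balanced if and only if
\[
C>c_r+\max_{p<r}\frac{(c_r-c_p)\,d_r^2}{d_p^2-d_r^2}.
\]
The maximum is at most $2\kappa\bar w^2(n-1)d_r^2/(d_{r-1}^2-d_r^2)$, with equality for $\hb g=\bar wK_{r-1,n-r+1}$.
\end{proposition}

The costs $c_p$ are determined by maximum cuts of $\hb g$. As a result, Theorem \ref{th-comp}(b) has no tractable counterpart under substitutes unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{pr-np}
For $\phi<0$, $\hb a=\b0$ and $\kappa=\bar w=1$, it is NP-hard to compute, within additive error $1$, the least cutoff above which all optimal networks are balanced complete bipartite.
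\end{proposition}

\subsection{Optimality of the cutoffs}

\begin{theorem}\label{th-sharp}
There is an absolute constant $c_0$ such that the following holds for all $n,\phi,\bar w,\kappa$ and $A\ge0$, provided that $c_0\varepsilon<1$.

(a) Let $\phi>0$, $\hb g=\b0$ and $\varepsilon=1/\sqrt n$. There are $\hb a$ with $\sigma=\|\hb a\|=A$ and a budget $C\ge(1-c_0\varepsilon)\overline C$ at which $\bar wK_n$ is not optimal.

(b) Let $\phi<0$, let $m$ be admissible, and let $\varepsilon=(m+1)\big(\frac1{\sqrt n}+\frac1{n\delta_m}\big)$. There are $\hb g$, $\hb a$ with $\|\hb a\|=A$, and a budget $C\ge(1-c_0\varepsilon)\overline C_m$ at which no $\bar wK_{p,q}$ with $|p-q|\le m$ is optimal.
\end{theorem}

In part (a) the planner does better by isolating one player whose standalone utility opposes the rest. In part (b) she does better by keeping an initial bipartite network that is slightly too unbalanced. For fixed $\Lambda$, part (b) shows that every cutoff with $m=o(\sqrt n)$ is asymptotically optimal.

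Let $C^*$ be the least cutoff for which Theorem 2 of KLZZ holds for all $\hb g\in\mathcal G_n$ and all $\|\hb a\|\le A$. The instance in part (a) maximizes $\overline C$ over this class. Solving the quadratics in Theorems \ref{th-comp} and \ref{th-sub} therefore gives the following.

\begin{corollary}\label{cor-asym}
Fix $\Lambda\in(0,1)$ and let $n\to\infty$. Uniformly in $\kappa$, $\bar w$ and $A$,
\begin{align*}
\phi>0:\quad& C^*\sim\kappa\bar w^2n^2+\frac n4\Big(sA+\sqrt{s^2A^2+4s\kappa\bar w^2n}\Big)^2,&& s=\frac{1-\Lambda}{\Lambda};\\
\phi<0:\quad& C^*\sim\frac{n^2}4\Big(\sqrt5\,sA+\sqrt{5s^2A^2+4s\kappa\bar w^2n}\Big)^2,&& s=\begin{cases}(1-\Lambda)/(2\Lambda),&n\text{ even},\\(1-\Lambda)/(4\Lambda),&n\text{ odd}.\end{cases}
\end{align*}
\end{corollary}

\section{Welfare and distributional effects}\label{sec-wel}
KLZZ describe welfare and inequality as $C\to\infty$. In the two cases below the optimal $\b a$, and hence $\b x$, is a principal eigenvector of $\phi\b g$. Our cutoffs then give conclusions at explicit finite budgets.

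\begin{corollary}
(a) If $\phi>0$, all $\hat a_i$ are equal and $C>\overline C$, then all payoffs are equal and $V^*=\big(\alpha_0+\sqrt{C-c(\bar wK_n)}\big)^2/(1-\Lambda)^2$.

(b) If $\phi<0$, $\hb a=\b0$ and $C>\overline C_m$, then each side of the optimal network receives half of the total payoff. The ratio of any two payoffs is at most $(n+m)/(n-m)$.
\end{corollary}

\section{Extensions}\label{sec-ext}
Below the cutoff, Proposition 1(d) of KLZZ gives a necessary condition for an interior optimum: each link changes in proportion to the product of two eigen-centralities. Under complements this condition is also sufficient, and it identifies a unique network. One might expect uniqueness at every budget, but this is false.

\begin{proposition}\label{pr-low}
Suppose $\phi>0$ and $\hb a=\b0$.

(a) Let $\b g$ have $c(\b g)<C$ and a positive unit eigenvector $\b u$. Put $t=\phi(C-c(\b g))/(\kappa\delta(\b g))$. If
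\[
g_{ij}=\min\{\bar w,\ \hat g_{ij}+tu_iu_j\}\quad\text{and}\quad tu_iu_j\le\bar w\qquad\text{for all }i\neq j,
\]
then $\b g$ is the only optimal network.

(b) There is an instance with connected $\hb g$ that has more than one optimal network.
\end{proposition}

At an interior network, the second condition in (a) follows from the first.

\section{Concluding remarks}\label{sec-con}
The budget at which the planner builds the network with the highest multiplier is governed by one quadratic equation. It weighs the gain in the multiplier against the savings on links and the benefit of matching the initial incentives.

Some questions remain. For general $\hb a$, our cutoffs are optimal asymptotically and in the worst case, not instance by instance, and we have not optimized their lower-order terms. Under substitutes, Theorem \ref{th-sub} remains valid when $1-\Lambda=O(1/n)$, but we do not claim that it is sharp there. We also do not characterize the optimum at all budgets below the cutoffs.

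\appendix
\bigskip
\begin{center}{\bf\Large Appendix: Proofs}\end{center}

We repeatedly use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq-cs}
\frac{(x+y)^2}{a+b}\le\frac{x^2}a+\frac{y^2}b\qquad(a,b>0).
\end{equation}

\begin{pf}{Lemma \ref{lem-dual}}
Let $y_i$ be the coordinates of $\b a-\hb a$. By \eqref{eq-cs}, $(\beta_i+y_i)^2/(1-\lambda_i)^2\le y_i^2/\nu+\beta_i^2f_\nu(\lambda_i)$, so $U$ is at most the infimum. Equality holds when $y_i=\nu\beta_if_\nu(\lambda_i)$. The norm of this vector is continuous and nondecreasing in $\nu$, and tends to $0$ as $\nu\downarrow0$. If $R=0$, or if the norm reaches $R$, we are done. Otherwise $\beta_i=0$ whenever $\lambda_i=\lambda_1$. Then let $\nu\uparrow\delta(\b g)^2$ and spend the rest of the budget on $y_1$, which gives equality in the limit.
\end{pf}

\begin{pf}{Lemma \ref{lem-stab}}
In both cases $u_i^2\ge\zeta$, $\Gamma\zeta\le W$ and $\lambda_2(\b K)\le\lambda_1(\b K)-\Gamma$.

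(a) Put $t=W^2/(\zeta^2\Gamma)$, so that $t\ge W/\zeta\ge W/(u_iu_j)$. For all $i,j$,
\[
H_{ij}(2W-H_{ij})-2tH_{ij}z_iz_j\le(W-tz_iz_j)_+^2\le W^2\Big(1-\frac{z_iz_j}{u_iu_j}\Big)^2\le t\Gamma(u_iu_j-z_iz_j)^2 .
\]
Since $\|\b u\b u^\top-\b z\b z^\top\|^2=2\sin^2\theta$, the sum in (a) is at most $2t(\b z^\top\b H\b z+\Gamma\sin^2\theta)$. The bracket is at most $\b z^\top\b H\b z+\lambda_1(\b K)-\b z^\top\b K\b z=\Delta$.

(b) We have $\b H\b z=(\b K-(\lambda_1(\b K)-\Delta)\b I)\b z$. Projecting on $\b u^\perp$ gives the first inequality, as in \citet{dk}. The second holds because $\b H\b z\ge0$. The third follows from
\begin{equation}\label{eq-uHz}
\b u^\top\b H\b z=\Delta\,\b u^\top\b z .
\end{equation}
\end{pf}

The next two lemmas compare the infima in Lemma \ref{lem-dual} for two networks.

\begin{lemma}\label{lem-comp}
Let $0<\delta<\delta'=\delta+\Delta$, $R>0$ and $R',\alpha,\alpha'\ge0$. Put $\Theta=(R+\alpha)/\delta$, and let $0\le B\le L\le\Theta$. Let $T$ and $T'$ be nonnegative and nondecreasing on $(0,\delta^2)$ and $(0,\delta'^2)$ respectively. Suppose that
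\begin{align}
R'&<R+\Delta(\Theta-L),\tag{C1}\\
\alpha'&\le\alpha+\Delta B,\tag{C2}\\
T'(\nu+\delta'^2-\delta^2)&\le T(\nu)+\Delta L(L-B)/\delta'\quad\text{for }0<\nu<\delta^2.\tag{C3}
\end{align}
Then
\[
\inf_{0<\nu<\delta'^2}\Big\{\frac{R'^2}\nu+\frac{\alpha'^2}{\delta'^2-\nu}+T'(\nu)\Big\}<\inf_{0<\nu<\delta^2}\Big\{\frac{R^2}\nu+\frac{\alpha^2}{\delta^2-\nu}+T(\nu)\Big\}.
\]
\end{lemma}

\begin{pf}{Lemma \ref{lem-comp}}
Put $R_1=R+\Delta\Theta$. The left side is strictly increasing in $R'$, because $1/\nu>1/\delta'^2$. So it suffices to prove the weak inequality for $R'=R_1-\Delta L$ and $\alpha'=\alpha+\Delta B$.

The objective on the right is nondecreasing for $\nu\ge\delta R/\Theta$. We may thus take $\nu=\delta s$ with $s\le R/\Theta$ and $s<\delta$. That objective then equals $F/\delta+T(\nu)$, where $F=R^2/s+\alpha^2/(\delta-s)\ge\delta\Theta^2$. Define
\[
\mu=\frac{R_1}{s+\Delta}\ge\Theta\ge L,\qquad s'=\frac{R_1-\Delta B}{\mu}\in(0,s+\Delta].
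\]
Then $\delta'-s'=(\delta-s)+\Delta B/\mu$, and \eqref{eq-cs} gives $\mu R_1\le R^2/s+\Delta\Theta^2$. Using \eqref{eq-cs} again,
\begin{align*}
\frac{R'^2}{s'}+\frac{\alpha'^2}{\delta'-s'}&\le\mu(R_1-\Delta L)+\frac{\alpha^2}{\delta-s}+\mu\Delta B\\
&\le F+\Delta\Theta^2-\Delta L(L-B)\le\frac{\delta'}{\delta}F-\Delta L(L-B).
\end{align*}
Divide by $\delta'$ and evaluate the left objective at $\nu'=\delta's'$. Since $\nu'\le\delta'(s+\Delta)\le\nu+\delta'^2-\delta^2$, condition (C3) finishes the proof.
\end{pf}

\begin{lemma}\label{lem-lip}
Let $0<\delta<\delta'=\delta+\Delta$, $0<\nu<\delta^2$ and $\nu'=\nu+\delta'^2-\delta^2$. Let $\b X,\b X'$ be symmetric with all eigenvalues at most $\lambda=1-\delta'-\gamma$, where $\gamma>0$. Then
\[
\|f_{\nu'}(\b X')-f_\nu(\b X)\|_{\op}\le\frac{\|\b X'-\b X\|_{\op}+\Delta}{2\delta'\gamma^2}.
\]
\end{lemma}

\begin{pf}{Lemma \ref{lem-lip}}
With $s=\sqrt{\nu'}<\delta'$, we have $f_{\nu'}(x)=\int_0^\infty e^{yx}e^{-y}s^{-1}\sinh(sy)\,dy$ for $x\le\lambda$. Duhamel's formula gives $\|e^{y\b X'}-e^{y\b X}\|_{\op}\le ye^{y\lambda}\|\b X'-\b X\|_{\op}$. Hence $\|f_{\nu'}(\b X')-f_{\nu'}(\b X)\|_{\op}$ is at most $\|\b X'-\b X\|_{\op}$ times
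\[
\frac{df_{\nu'}}{dx}(\lambda)\le\frac{2(1-\lambda)}{\gamma^2(1-\lambda+\delta')^2}\le\frac1{2\delta'\gamma^2}.
\]
For $x\le\lambda$ we also have $0\le f_{\nu'}(x)-f_\nu(x)\le2\delta'\Delta/(2\delta'\gamma)^2$. Add the two bounds.
\end{pf}

We will verify (C3) as follows. For some $D>0$ we will have
\[
L=\frac{\ell D}{nW},\qquad B=\frac{bD}{nW},\qquad\|\b X'-\b X\|_{\op}\le h\Delta,\qquad\gamma\ge\eta nW,
\]
together with $T'(\nu')-T(\nu)\le D^2\|f_{\nu'}(\b X')-f_\nu(\b X)\|_{\op}$. By Lemma \ref{lem-lip}, (C3) then follows from
\begin{equation}\label{eq-key}
2\ell(\ell-b)\eta^2\ge h+1 .
\end{equation}

\begin{pf}{Theorem \ref{th-comp}}
(a) Let $R>\bar R\ge0$ be the radius left by $\bar wK_n$, and put $\Theta=(R+\alpha_0)/\delta$. Then $\Theta>L+\tau/R$. Let $\b g\ne\bar wK_n$ be affordable, with radius $R'$. Apply Lemma \ref{lem-stab} to $\b H=WK_n-\phi\b g$ and a Perron vector $\b z$ of $\b g$. Part (a) of that lemma shows $\Delta>0$. Write $\delta'=\delta+\Delta=\delta(\b g)$.

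\emph{Step 1: the saving on links.} Let $e=\phi(\bar w-\hat g_{\min})\le W$. By Lemma \ref{lem-stab}(a),
\[
R'^2-R^2\le\frac\kappa{\phi^2}\sum_{i,j}H_{ij}(2e-H_{ij})\le\frac{\kappa e}{\phi^2W}\sum_{i,j}H_{ij}(2W-H_{ij})\le2\tau\Delta .
\]
So $R'\le R+\tau\Delta/R$, and (C1) holds. If $\Delta L\ge\sigma$, then
\[
\sqrt{U(\b g,R')}\le\frac{R'+\alpha_0+\sigma}{\delta'}<\Theta\le\sqrt{U(\bar wK_n,R)},
\]
and $\b g$ is not optimal. We may therefore assume that $\sigma>0$ and $\xi:=\Delta/(nW)<1/\ell$, where $\ell=\sqrt n+8$.

\emph{Step 2: the other eigenvalues.} Let $\lambda_2=\lambda_2(\phi\b g)$ and $\omega=\lambda_2+W$. Interlacing and Weyl's inequality give $0\le\omega\le\|\b H\|_{\op}$. The matrix $\b Y=\phi\b g+W\b I$ has entries in $[0,W]$, so
\[
(nW-\Delta)^2+\omega^2\le\|\b Y\|^2\le W\,\b1^\top\b Y\b1\le nW(nW-\Delta).
\]
Thus $\omega^2\le nW\Delta$, and $\gamma:=1-\delta'-\lambda_2\ge(1-\xi-\sqrt\xi)nW$.

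Take $\alpha=\alpha_0$, $\alpha'=\max\{\alpha_0,|\hb a^\top\b z|\}$, $T(\nu)=\sigma^2f_\nu(-W)$ and $T'(\nu)=\sigma^2f_\nu(\lambda_2)$. By Lemma \ref{lem-dual}, the right infimum in Lemma \ref{lem-comp} equals $U(\bar wK_n,R)$. The left one is at least $U(\b g,R')$, because moving weight to the top eigenvalue raises the objective and $A^2-\alpha'^2\le\sigma^2$. Since $1/(1-\xi)\le1+1/\sqrt n$, Lemma \ref{lem-stab}(b) gives
\begin{equation}\label{eq-tilt}
\alpha'-\alpha\le\sigma\sin\theta\le\Big(1+\frac1{\sqrt n}\Big)\frac{\sigma\|\b H\b z\|}{nW},\qquad\|\b H\b z\|\le\b1^\top\b H\b z\le\sqrt n\,\Delta .
\end{equation}
It remains to check (C2) and \eqref{eq-key}, with $D=\sigma$ and the $1\times1$ matrices $\b X=-W$ and $\b X'=\lambda_2$.

\emph{Step 3: $\Delta>W/18$.} By \eqref{eq-tilt}, (C2) holds with $b=\sqrt n+1$. By Step 2 we may take $h=\sqrt{18n}$ and, since $\xi<1/9$, $\eta=5/9$. Then \eqref{eq-key} holds because $14\cdot25/81>\sqrt{18}$.

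\emph{Step 4: $d:=\Delta/W\le1/18$.} The eigenvalue equation reads $(nW-\Delta)z_i=W\b1^\top\b z-(\b H\b z)_i$. By \eqref{eq-uHz}, $0\le(\b H\b z)_i\le\b1^\top\b H\b z=\Delta\b1^\top\b z$. Hence $\min_iz_i\ge(1-d)\max_iz_i$. It follows that
\[
\sum_{j\ne i}(\b H\b z)_j\ge z_i\sum_jH_{ij}\ge(1-d)(\b H\b z)_i,\qquad\sum_{i,j}H_{ij}\le\frac{n\Delta}{1-d}.
\]
The first inequality gives $\|\b H\b z\|^2\le(\b1^\top\b H\b z)^2/(2-d)$, so (C2) holds with $b=0.72(\sqrt n+1)$. No row sum of $\b H$ exceeds half its total, so the second allows $h=9n/17$. Since $\xi\le1/(18n)$, we may take $\eta=1-1/(3\sqrt n)$. Then
\[
2\ell(\ell-b)\eta^2\ge2(\sqrt n+5)(0.28\sqrt n+5)>0.56n+1>h+1 .
\]
In both cases Lemma \ref{lem-comp} shows that $\b g$ is not optimal.

(b) Now $\sigma=L=0$. If $C=\overline C>0$, then $\tau>0$, so $R>0$ and $R'<R+\tau\Delta/R$. Step 1 therefore still applies.

Let $C<\overline C$. We may assume that $\bar wK_n$ is affordable, so $R(R+\alpha_0)<\delta\tau$. Lower one link with $\hat g_{ij}=\hat g_{\min}$ from $\bar w$ by $nx/(2\phi)$, for small $x>0$. The new network $\b g$ leaves $R_x^2=R^2+2\tau x+o(x)$. With $\b u=\b1/\sqrt n$ we have $\b u^\top[\b I-\phi\b g]\b u=\delta+x$, so $\|[\b I-\phi\b g]^{-1}\b u\|\ge1/(\delta+x)$. Hence $\sqrt{U(\b g,R_x)}\ge(R_x+\alpha_0)/(\delta+x)$. For small $x$ this exceeds $(R+\alpha_0)/\delta=\sqrt{U(\bar wK_n,R)}$, because either $R=0$ or $\tau/R>(R+\alpha_0)/\delta$.
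\end{pf}

\begin{pf}{Theorem \ref{th-sub}}
Write $\tau=\tau_m$ and $L=L_m=\ell A/(nW)$, where $\ell=\sqrt5n/(m+1)+10\sqrt n+30$. Every network costs at most $\kappa\bar w^2n(n-1)$, so it leaves a radius above $\bar R_m$. Let $\b g$ not be of the stated form, and let $R'$ be its radius.

\emph{Step 1: a competitor.} Let $\b v$ be a unit eigenvector for $\rho=\lambda_1(\phi\b g)$. After a change of sign, we can split the players into sets $P,Q$ of sizes $p\le q$, with $\b v\le0$ on $P$ and $\b v\ge0$ on $Q$. Let $\b g_0=\bar wK_{p,q}$ have these sides. The Rayleigh quotient gives $\rho\le W\sqrt{pq}$.

Put $j=\max\{0,(q-p-m)/2\}$, and move $j$ players from $Q$ to $P$. This gives $\bar{\b g}=\bar wK_{p+j,q-j}$. Let $\bar\rho=\lambda_1(\phi\bar{\b g})$, with unit eigenvector $\b u$ negative on $P$. Choose the moved players to maximize $|\hb a^\top\b u|$. Define
\[
\Delta_1=W\sqrt{pq}-\rho,\qquad\Delta_2=\bar\rho-W\sqrt{pq},\qquad\Delta=\Delta_1+\Delta_2,\qquad\delta=1-\bar\rho,\qquad\delta'=1-\rho .
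\]
Then $\delta\le\delta_m$ and $\bar\rho\ge\frac{\sqrt2}3nW$. Since $(p+j)(q-j)-pq=j(m+j)$,
\begin{equation}\label{eq-D2}
\Delta_2\ge Wj(m+j)/n\ge Wj(m+1)/n .
\end{equation}

\emph{Step 2: the saving on links.} We claim that $\Delta>0$ and
\begin{equation}\label{eq-cost}
c(\bar{\b g})-c(\b g)\le2\tau\Delta .
\end{equation}
If $q>4n/5$, then $\Delta\ge(\frac{\sqrt2}3-\frac25)nW\ge nW/16$, so $2\tau\Delta\ge\kappa\bar w^2n^2$ and the claim holds.

If $q\le4n/5$, let $\b H$ be the matrix of absolute values of $\phi(\b g_0-\b g)$. Changing signs on $P$ turns $\phi\b g$ into $WK_{p,q}-\b H$ and $\b v$ into a nonnegative vector. Lemma \ref{lem-stab}(a) and $4q^2/\sqrt{pq}\le6.4n$ give
\begin{equation}\label{eq-H}
\sum_{i,k}H_{ik}(2W-H_{ik})\le12.8\,nW\Delta_1 .
\end{equation}
The difference $c(\b g_0)-c(\b g)$ is at most $\kappa/\phi^2$ times this sum, hence at most $2\tau\Delta_1$. Moving $j$ players changes $2j(n-j)$ entries. So $c(\bar{\b g})-c(\b g_0)\le2\kappa\bar w^2jn\le2\tau\Delta_2$ by \eqref{eq-D2}. Finally, $\Delta=0$ would force $j=0$ and $\b H=\b0$, contrary to the choice of $\b g$. This proves the claim.

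Let $R$ be the radius of $\bar{\b g}$. Then $R/\delta>L+\tau/R$, so \eqref{eq-cost} gives $R'<R+\Delta(R/\delta-L)$. This implies (C1) for every $\alpha\ge0$. If $\Delta L\ge A$, then
\[
\sqrt{U(\b g,R')}\le(R'+A)/\delta'<R/\delta\le\sqrt{U(\bar{\b g},R)} .
\]
So assume that $A>0$ and $\Delta<nW/\ell<nW/44$. Then $W\sqrt{pq}\ge\rho\ge0.448\,nW$, and in particular $n/4\le p\le q\le3n/4$.

\emph{Step 3: alignment with $\hb a$.} Let $\b e_P,\b e_Q$ be the normalized indicator vectors of $P$ and $Q$. The principal eigenvector of $\phi\b g_0$ is $\b u_0=(\b e_Q-\b e_P)/\sqrt2$. By Lemma \ref{lem-stab}(b), its angle $\theta$ with $\b v$ satisfies
\begin{equation}\label{eq-ang}
\rho\sin\theta\le\sqrt{1.5n}\,\Delta_1,\qquad\text{so}\qquad\sin\theta\le3\sqrt n\,\Delta_1/(nW).
\end{equation}
The average of $\b u$ over all choices of the moved players is
\[
\tilde{\b u}=\frac1{\sqrt2}\bigg[\Big(\sqrt{\frac{q-j}q}-\frac j{\sqrt{q(p+j)}}\Big)\b e_Q-\sqrt{\frac p{p+j}}\;\b e_P\bigg].
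\]
The coefficients in brackets differ from $1$ and $-1$ by at most $3j/(2p)$ and $j/(2p)$ respectively. Using $p\ge n/4$ and \eqref{eq-D2},
\[
\|\b u_0-\tilde{\b u}\|\le\frac{\sqrt5\,j}{2p}=\frac{\sqrt5\,j}n\Big(1+\frac{m+2j}{2p}\Big)\le\Big(\frac{\sqrt5\,n}{m+1}+9\Big)\frac{\Delta_2}{nW}.
\]
By the choice of the moved players, $|\hb a^\top\b u|\ge|\hb a^\top\tilde{\b u}|$. Also $|\hb a^\top\b v|\le|\hb a^\top\b u_0|+A\sin\theta$. So (C2) holds with $D=A$ and
\[
\alpha'=|\hb a^\top\b v|,\qquad\alpha=\min\{\alpha',|\hb a^\top\b u|\},\qquad b=\frac{\sqrt5\,n}{m+1}+3\sqrt n+9 .
\]

\emph{Step 4: the other eigenvalues.} Remove the principal components by setting
\[
\b X'=\phi\b g-\rho\,\b v\b v^\top,\qquad\b X_0=\phi\b g_0-W\sqrt{pq}\,\b u_0\b u_0^\top,\qquad\b X=\phi\bar{\b g}-\bar\rho\,\b u\b u^\top .
\]
Take $T'(\nu)=\hb a^\top f_\nu(\b X')\hb a-\alpha'^2f_\nu(0)$ and $T(\nu)=\hb a^\top f_\nu(\b X)\hb a-\alpha^2f_\nu(0)$. Both are nonnegative combinations of values of $f_\nu$, so they are nondecreasing. The left infimum in Lemma \ref{lem-comp} equals $U(\b g,R')$. The right one is at most $U(\bar{\b g},R)$, since $\alpha\le|\hb a^\top\b u|$ and $f_\nu(0)\le f_\nu(\bar\rho)$. Since $\alpha\le\alpha'$, we have $T'(\nu')-T(\nu)\le A^2\|f_{\nu'}(\b X')-f_\nu(\b X)\|_{\op}$. It remains to find $h$ and $\eta$.

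By \eqref{eq-H}, $\|\b H\|_{\op}\le\frac12\sum_{i,k}H_{ik}\le6.4n\Delta_1$. With \eqref{eq-ang},
\[
\|\b X'-\b X_0\|_{\op}\le\|\b H\|_{\op}+\rho\sin\theta+\Delta_1\le(6.4n+1.3\sqrt n+1)\Delta_1 .
\]
Next, $\b X=-\bar\rho\,\b w\b w^\top$ and $\b X_0=-W\sqrt{pq}\,\b w_0\b w_0^\top$, where $\b w,\b w_0$ are the entrywise absolute values of $\b u,\b u_0$. All their entries lie between $(2q)^{-1/2}$ and $(2p)^{-1/2}$. If $j\ge1$, then \eqref{eq-D2} gives $\|\b w-\b w_0\|\le(q-p)/\sqrt{2pq}\le3.2\Delta_2/W$. If $j=0$, then $\b w=\b w_0$. Hence $\|\b X-\b X_0\|_{\op}\le(1+1.6n)\Delta_2$, and we may take $h=6.4n+1.3\sqrt n+1$.

Let $\lambda=\max\{0,\lambda_2(\phi\b g)\}$, which bounds the eigenvalues of $\b X$ and $\b X'$ from above. Let $\mu=-\lambda_n(\phi\b g)=\lambda_1(|\phi|\b g)$. Then
\[
\rho^2+\lambda^2+\mu^2\le\|\phi\b g\|^2\le W\,\b1^\top|\phi|\b g\b1\le nW\mu .
\]
So $\lambda^2\le n^2W^2/4-\rho^2\le(0.223\,nW)^2$, and we may take $\eta=0.225$. Finally $\ell\ge10(\sqrt n+3)$ and $\ell-b=7(\sqrt n+3)$, so $2\ell(\ell-b)\eta^2\ge7(\sqrt n+3)^2\ge h+1$. Lemma \ref{lem-comp} shows that $\b g$ is not optimal.
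\end{pf}

\begin{pf}{Proposition \ref{pr-stairs}}
The largest admissible $m$ has $n/(m+1)\le8$. By Theorem \ref{th-sub}, every optimal network is complete bipartite. Since $U(\b g,R)=R^2/\delta(\b g)^2$, the planner maximizes over the lines $(C-c_p)/d_p^2$, whose slopes increase in $p$. This gives (a) and the equivalence in (b).

Moving $j$ players shows that $c_r-c_{r-j}\le2\kappa\bar w^2j(n-1)$. Convexity of $d_p^2$ in $p$ gives $d_{r-j}^2-d_r^2\ge j(d_{r-1}^2-d_r^2)$, and the bound follows. For the stated $\hb g$ we have $c_{r-1}=0$ and $c_r=2\kappa\bar w^2(n-1)$.
\end{pf}

\begin{pf}{Proposition \ref{pr-np}}
Let $n$ be even and $m=0$. Inequality \eqref{eq-cost} stays true if $\bar{\b g}$ is replaced by a cheapest balanced network. If that network leaves $R^2>\delta_0\tau_0$, then $R'\le R+\tau_0\Delta/R<R\delta'/\delta_0$. So the least cutoff lies in $[c_r,\,c_r+\delta_0\tau_0]$.

Take an unweighted graph $\hb g$, and choose the rational number $\phi<0$ for which $\delta_0=1/(16n^3)$. Then $\tau_0\le4n^3$, so $\delta_0\tau_0\le1/4$. Also $c_r=\|\hb g\|^2+n^2/2-4k$, where $k$ is the size of a maximum bisection. Knowing the cutoff within $1$ therefore determines $k$. Unweighted MAX-CUT is NP-hard \citep{gjs}, and it reduces to maximum bisection by adding isolated vertices, as in KLZZ.
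\end{pf}

\begin{lemma}\label{lem-low}
Let $\b v,\b w$ be orthonormal eigenvectors of $\b I-\phi\b g$ with eigenvalues $\delta'<e$, and let $\hb a=\alpha'\b v+\beta\b w$ with $\alpha',\beta\ge0$. For $R'>0$, put $\Theta'=(R'+\alpha')/\delta'$ and $Z=\delta'\beta/(e^2-\delta'^2)$. If $\Theta'\ge2Z$, then
\[
U(\b g,R')\ge\Theta'^2+\frac{\beta^2}{e^2-\delta'^2}-\frac{4\alpha'Z^2}{\delta'\Theta'} .
\]
\end{lemma}

\begin{pf}{Lemma \ref{lem-low}}
Let $x=R'/\delta'$ and $y=\alpha'/\delta'$. If $x\ge y$, then $x\ge\Theta'/2\ge Z$. The choice $\b a-\hb a=\delta'(\sqrt{x^2-Z^2}\,\b v+Z\b w)$ yields $(\sqrt{x^2-Z^2}+y)^2+Z^2+\beta^2/(e^2-\delta'^2)$. Now use $\sqrt{x^2-Z^2}\ge x-Z^2/x$. If $x<y$, the choice $\b a-\hb a=R'\b v$ yields $\Theta'^2+\beta^2/e^2$. Here $\beta^2/e^2\ge\beta^2/(e^2-\delta'^2)-Z^2$, and $Z^2\le2yZ^2/\Theta'$.
\end{pf}

\begin{pf}{Theorem \ref{th-sharp}}
We drop the subscript $m$. Let $c_1$ be a large absolute constant. By taking $c_0$ large, we may assume that $\varepsilon$ is small in terms of $c_1$. Put $R'=(1-c_1\varepsilon)\bar R\ge\bar R/2$. In both parts $\bar R/\delta=L+\tau/\bar R$.

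(a) Let $\b g$ be the clique of weight $\bar w$ on the first $n-1$ players, and let $\b v$ be its unit Perron vector. Put $\b w=(0,\dots,0,-1)^\top$ and $\hb a=\alpha'\b v+\beta\b w$, with $\alpha'=A/\sqrt n$ and $\beta=A\sqrt{1-1/n}$. Then $\b1^\top\hb a=0$. Take $C=c(\b g)+R'^2=(1-O(\varepsilon))\overline C$.

Suppose that $\bar wK_n$ is affordable, with radius $R$. Put $\Theta=R/\delta$, $\delta'=\delta+W$ and $\Theta'=(R'+\alpha')/\delta'$. We have $R'^2-R^2=2\tau W(1-1/n)$, so $R'-R\ge(1-1/n)\tau W/\bar R$. Also $\alpha'=(1-O(\varepsilon))WL$. Therefore
\[
\delta'(\Theta'-\Theta)=(R'-R)+\alpha'-W\Theta\ge\frac{W\bar R}\delta\big(c_1\varepsilon-O(\varepsilon)\big)>\varepsilon WL,
\]
where the implied constant does not depend on $c_1$. Since $R'\ge\delta L/2$ and $\alpha'\ge WL/2$, we have $\Theta'\ge L/2$. Hence $\Theta'^2-\Theta^2>\varepsilon WL^2/2$.

Apply Lemma \ref{lem-dual} to $\bar wK_n$, and Lemma \ref{lem-low} to $\b g$ with $e=1$ and $Z=O(\delta'\varepsilon L)$:
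\[
U(\bar wK_n,R)\le\Theta^2+\frac{A^2}{nW(1+\delta')},\qquad U(\b g,R')\ge\Theta'^2+\frac{(1-1/n)A^2}{(n-2)W(1+\delta')}-O(\varepsilon^2WL^2).
\]
The second fraction is at least the first. So $\b g$ is strictly better when $\varepsilon$ is small.

(b) Put $M=m+1$. Let $\hb g=\bar wK_{p,q}$ have sides $P,Q$ with $q-p=m+2$, and let
\[
\hb a=A(3\b e_Q-\b e_P)/\sqrt{10},\qquad C=R'^2 .
\]
As $\kappa\bar w^2n^2=MW\tau\le MW\bar R^2/\delta=O(\varepsilon\bar R^2)$, we have $C=(1-O(\varepsilon))\overline C_m$. In the basis $\b v=(\b e_Q-\b e_P)/\sqrt2$, $\b w=(\b e_Q+\b e_P)/\sqrt2$, the coordinates of $\hb a$ are $\alpha'=2A/\sqrt5$ and $\beta=A/\sqrt5$. Put $\rho=W\sqrt{pq}$, $\delta'=1-\rho$, $\Delta=\delta'-\delta$ and $\Theta'=(R'+\alpha')/\delta'$. Up to factors $1+O(\varepsilon)$,
\begin{equation}\label{eq-approx}
\Delta\approx MW/n,\qquad\tau\Delta\approx\kappa\bar w^2n,\qquad L\Delta\approx\sqrt5A/n .
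\end{equation}
Moreover $A/\delta=O(\varepsilon L)$, so $L/2\le\Theta'\le(1-c_1\varepsilon+O(\varepsilon))\bar R/\delta$.

Consider any affordable copy $\bar{\b g}$ of $\bar wK_{p+j,q-j}$ with $1\le j\le(m+2)/2$. Let $R$ be its radius and $\bar\rho=\lambda_1(\phi\bar{\b g})$, with unit eigenvector $\b u$ chosen so that $\hb a^\top\b u\ge0$. Concavity of $\sqrt{x(n-x)}$ gives $\bar\rho-\rho\le j\Delta$. Each side of $\bar{\b g}$ differs from $Q$ in at least $j$ players. So $c(\bar{\b g})\ge2\kappa\bar w^2j(n-j)$ and $R'-R\ge\kappa\bar w^2j(n-j)/\bar R$.

The positive side of $\b u$ has size $q-i$ for some $j\le i\le m+1$. Given $i$, the product $\hb a^\top\b u$ is largest when this side lies in $Q$. Thus
\[
\hb a^\top\b u\le\frac A{\sqrt{20}}\Big(3\sqrt{\frac{q-i}q}-\frac{3i}{\sqrt{q(p+i)}}+\sqrt{\frac p{p+i}}\Big)\le\alpha'-\frac{\sqrt5Aj}{2q}=:\alpha .
\]
Put $\Theta=(R+\alpha)/(1-\bar\rho)$. By \eqref{eq-approx},
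\[
(1-\bar\rho)(\Theta'-\Theta)=(R'-R)+(\alpha'-\alpha)-(\bar\rho-\rho)\Theta'\ge\frac{j\Delta\bar R}{\delta}\big(c_1\varepsilon-O(\varepsilon)\big)>\varepsilon\Delta L,
\]
again with an implied constant independent of $c_1$. Hence $\Theta'^2-\Theta^2>\varepsilon\Delta L^2/2$.

Let $E=MA^2/(n^2W)=O(\varepsilon^2\Delta L^2)$. The matrix $\phi\bar{\b g}$ has eigenvalues $\bar\rho$, $0$ and $-\bar\rho$. Its positive unit eigenvector, which belongs to $-\bar\rho$, is within $O(M/n)$ of $\b w$. So the coordinate of $\hb a$ along it is $\bar\beta=\beta+O(MA/n)$. In Lemma \ref{lem-dual}, move weight from the eigenvalue $0$ to $\bar\rho$ until the latter has weight $\alpha^2$. This raises the objective, and leaves the possibly negative weight $A^2-\alpha^2-\bar\beta^2=O(MA^2/n)$ on $0$. Since $f_\nu(0)\le1/\bar\rho$ and $f_\nu(-\bar\rho)\le1/(4\bar\rho)$,
\[
U(\bar{\b g},R)\le\Theta^2+\frac{\beta^2}{4\rho}+O(E).
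\]
Lemma \ref{lem-low} applies to $\hb g$ with $e=1+\rho$ and $Z=\delta'\beta/(4\rho)=O(\delta'ML/n)$. It gives
\[
U(\hb g,R')\ge\Theta'^2+\frac{\beta^2}{4\rho}-O(E).
\]
For small $\varepsilon$, keeping $\hb g$ is therefore strictly better than every such $\bar{\b g}$.
\end{pf}

\begin{pf}{Proposition \ref{pr-low}}
(a) Let $\b g'=\b g+\b E\in\mathcal G_n$ have unit Perron vector $\b z\ge0$, and put $\b F=t(\b z\b z^\top-\b u\b u^\top)$. By hypothesis, $\b g$ is the projection of $\hb g+t\b u\b u^\top$ on $\mathcal G_n$. So
\[
\|\b g'-\hb g\|^2-\|\b g-\hb g\|^2\ge2t\,\b u^\top\b E\b u+\|\b E\|^2 .
\]
The hypotheses also give $g_{ij}\ge tu_iu_j$ for $i\ne j$, whence
\[
\lambda_1(\b g)-\b z^\top\b g\b z=\frac12\sum_{i,j}g_{ij}u_iu_j\Big(\frac{z_i}{u_i}-\frac{z_j}{u_j}\Big)^2\ge t\big(1-(\b u^\top\b z)^2\big)=\frac{\|\b F\|^2}{2t}.
\]
Combining the two inequalities,
\[
\|\b g'-\hb g\|^2-\|\b g-\hb g\|^2-2t\big(\lambda_1(\b g')-\lambda_1(\b g)\big)\ge\|\b E-\b F\|^2 .
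\]
If $\b E=\b F$, the diagonal entries force $\b z=\b u$, and so $\b E=\b0$. For $\b g'\ne\b g$, with $\Delta=\delta(\b g')-\delta(\b g)$ of either sign, we obtain
\[
C-c(\b g')<(C-c(\b g))\Big(1+\frac{2\Delta}{\delta(\b g)}\Big)\le(C-c(\b g))\frac{\delta(\b g')^2}{\delta(\b g)^2}.
\]
Thus $\b g'$ is unaffordable or strictly worse.

(b) Take classes $I_1,I_2,I_3$ of sizes $1,k^3,k^5$, with $k$ large. Set $t=k^2$, $\bar w=C=1$, $\kappa=\phi/t$ and $\chi=1/64$. For $\beta\in[\chi^2,1]$, let $\hb g$ have weight $\chi t/(4k^{5/2})$ between $I_1$ and $I_3$, weight $\beta t/(4k^4)$ between $I_2$ and $I_3$, and no other links.

Suppose that the optimal network $\b g$ is unique for every such $\beta$. Then it is continuous in $\beta$ and invariant under permutations within classes. It is connected, since lowering a link below its initial weight is wasteful. So its unit Perron vector is constant on classes, and the masses $x_s=\sum_{i\in I_s}u_i^2$ are continuous in $\beta$.

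For fixed $k$, as $\phi\to0$, the logarithm of the planner's value divided by $\phi t$ converges uniformly to $(2t\lambda_1(\b g)-\|\b g-\hb g\|^2)/t^2$. For a unit vector $\b u\ge0$ that is constant on classes, maximizing link by link gives
\begin{gather*}
\max_{\b g\in\mathcal G_n}\frac{2t\,\b u^\top\b g\b u-\|\b g-\hb g\|^2}{t^2}=1+\Phi(x)+O(k^{-1/2}),\\
\Phi(x)=-x_1^2-2x_1x_2+\chi\sqrt{x_1x_3}+\beta\sqrt{x_2x_3}.
\end{gather*}
Indeed, the cap limits the contribution of the links between $I_1$ and $I_2$ to $4k^{-1/2}$, and it is slack on all other links. For $k$ large and then $\phi$ small, the masses of the optimal network therefore maximize $\Phi$ on the simplex up to an arbitrarily small error, uniformly in $\beta$.

The points $(0,\frac12,\frac12)$ and $(\chi,0,1-\chi)$ show that
\[
\max\Phi\ge\max\{\beta/2,\ 6\chi^2\}\ge\sqrt3\beta/4+0.8\chi^2 .
\]
If $x_2=1/4$, then $\Phi\le\sqrt3\beta/4+\chi^2/2$, so $x_2$ never equals $1/4$. At $\beta=\chi^2$, the case $x_2\ge1/4$ gives $\Phi\le\chi^2$, so $x_2<1/4$. At $\beta=1$, the case $x_2\le1/4$ gives $\Phi\le\chi+\sqrt3/4<1/2$, so $x_2>1/4$. This contradicts continuity.
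\end{pf}

\end{document}
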